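\documentclass[english]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Which Multicast Traffic Can a Large Wireless Network Carry? The Capacity Region for All Path Loss Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multicast capacity region of $n$ random nodes on a square of area $n$ describes every traffic pattern that the network can carry. Its scaling is known for path loss exponents $\alpha>5$, but for $2<\alpha\le5$ it is known only for balanced traffic. The obstacle is beamforming: many relays can focus their power on a small area, provided that they hold the same data. We address this with \emph{relay caching}, in which messages in transit are stored redundantly and in precoded form to induce MIMO cooperation. Two questions are answered. What is the entire capacity region? When does it exceed what routing achieves? Under fast phase fading with full channel knowledge, we determine the region within a factor $n^{o(1)}$ for every $\alpha>2$, by explicit linear constraints. The converse averages the cut-set bound over random cuts. Routing is order-optimal for all traffic exactly when $\alpha\ge4$. For $\alpha<4$, the rate into a hot spot is governed by the geometric mean of its routing capacity and the power that the whole network can deliver to it.
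\end{abstract}

\section{Introduction}

Most scaling laws for wireless networks concern uniform traffic. Content delivery is far from uniform. A message may have many destinations, and a crowded area may receive much more than it sends. Such traffic is described by the \emph{multicast capacity region}, which has one coordinate for each source and each destination set.

Receiving is harder to analyze than sending. The rate out of a small area is limited by the power available there. The rate into it can draw on the power of the whole network, if distant relays transmit coherently. But coherence requires shared data, and sharing data uses the same network.

Liu and Lau \cite{LL} studied a related tradeoff for base stations with caches. Distinct coded pieces of a file shorten multihop routes, while replicated pieces induce cooperative MIMO (Co-MIMO), and their scheme selects one of these two modes for each file. In their setting Co-MIMO leaves the scaling law unchanged. We apply this idea to data in transit. Relay caches are filled during communication, and one of the two modes is selected at each spatial scale. Here Co-MIMO does change the scaling law, and the two modes together achieve the whole region. The closest earlier results are as follows.

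\textbf{Scaling laws for uniform traffic:} After the work of Gupta and Kumar \cite{GK}, \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} showed that the total throughput of an extended network under random pairing is $n^{2-\min\{\alpha,3\}/2\pm o(1)}$. This describes one direction in the capacity region.

\textbf{Capacity regions:} Niesen, Gupta and Shah \cite{NGS} showed that routing on a tree of nested squares achieves the unicast and multicast regions within $n^{o(1)}$ if $\alpha>5$. For $2<\alpha\le5$ their characterization is restricted to \emph{balanced} traffic, in which no square receives much more than it sends. The unrestricted region was left open. Dense networks, which are not power limited, are treated in \cite{Nie}. The cut-set approximations for Gaussian networks in \cite{KV} concern unicast traffic and scale the power by a factor that grows with the node degree. For messages stored in advance at several nodes, the region is determined in \cite{NSW} for $\alpha>6$.

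\textbf{Beamforming by relays:} For the symmetric diamond network, Niesen and Diggavi \cite{ND} found a square-root law. It is achieved by bursty amplify-and-forward \cite{Sch}, and its converse evaluates all cuts under one input distribution. Our converse extends that principle to many scales and many messages. Conditioning on a random subset to remove correlation is also familiar from \cite{BRS}. Our scheme borrows the forwarding of quantized precoded signals from \cite{SSPS}, and the matching of fading states from \cite{NGJV,JCJ}.

We answer three questions about extended networks with fast fading.
\begin{itemize}
\item \textbf{What is the capacity region for $2<\alpha\le5$?} We give an explicit polyhedron that approximates the entire multicast region within $n^{o(1)}$ for every $\alpha>2$. No balance condition is needed.
\item \textbf{Which scheme achieves it?} Tree routing is combined with chains of Co-MIMO hops. Each hop writes coded, redundant cache contents directly into the relays of the next hop.
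\item \textbf{When does relay caching pay?} It gives a polynomial gain for some traffic if and only if $\alpha<4$. We obtain the capacity of a multicast hot spot in closed form.
\end{itemize}

Section \ref{sec:model} sets up the model and Section \ref{sec:base} gives baseline bounds. The capacity region is stated in Section \ref{sec:main}, and the scheme follows in Section \ref{sec:scheme}. Sections \ref{sec:role} and \ref{sec:num} evaluate the gain of relay caching. Sections \ref{sec:disc} and \ref{sec:conc} discuss scope and conclude. Proofs are in the Appendix.

\section{System Model}\label{sec:model}

\subsection{Network and Traffic}

A set $V$ of $n$ nodes is placed independently and uniformly on $[0,\sqrt n]^2$. A message $w=(u_w,W_w)$ has a source $u_w$ and a nonempty destination set $W_w\subset V\setminus\{u_w\}$. Messages are independent, and initially each is known only to its source. A traffic vector $\lambda$ assigns a rate $\lambda_w\ge0$ to every message. The capacity region $\Lambda$ is the closure of the set of traffic vectors that can be delivered reliably by some causal relaying scheme. Unicast is the special case $|W_w|=1$.

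A message \emph{enters} a set $D\subset V$ if $u_w\notin D$ and $W_w\cap D\ne\emptyset$. It \emph{leaves} $D$ if it enters $V\setminus D$.

\subsection{Channel Model}

As in \cite{OLT,NGS}, node $v$ receives
\begin{gather*}
Y_v[t]=\sum_{u\ne v}H_{vu}[t]X_u[t]+Z_v[t],\\
H_{vu}[t]=\|u-v\|^{-\alpha/2}e^{\mathrm{i}\theta_{vu}[t]},
\end{gather*}
where $\alpha>2$ and the noises are i.i.d.\ $\mathcal{CN}(0,1)$. The phases are uniform and i.i.d.\ over links and time. Every node knows $H[t]$ at time $t$, and its expected power, averaged over time, is at most $1$.

\subsection{Hierarchical Partition}

Fix an integer $J\ge2$, and put
\[
\Delta=4^{\lfloor\log_4(n/\log^2n)/J\rfloor}=n^{1/J-o(1)},\qquad N_j=\Delta^j .
\]
Divide the network into $N_J$ equal square \emph{cells}. A \emph{dyadic square} is obtained from the network by repeated quartering, and its size is its number of cells. A dyadic square of size $N_j$ is a \emph{level-$j$ square}. Thus level $0$ consists of the cells, and level $J$ is the whole network.

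We write $a\lesssim b$ if $a\le b(\log n)^{O(1)}$, with constants depending only on $\alpha$ and $J$. Cells have area $\Theta(\log^2n)$. Hence, with probability $1-o(1)$, every cell contains at least one and $\lesssim1$ nodes, and all distances between nodes are at least $1/n$. We assume this throughout, and choose one \emph{representative} node in each cell.

Two functions will be used repeatedly:
\[
c(m)=m^{2-\min\{\alpha,3\}/2},\qquad g(m)=m^{2-\alpha/2}.
\]
The first is the routing capacity of a square of size $m$. The second is the power that $m$ coherent nodes can deliver across such a square. We have $c(m)=\max\{g(m),\sqrt m\}$, and $c(m)/m$ is decreasing.

\section{Routing Region and Single-Cut Bounds}\label{sec:base}

Let $\mathcal T$ be the set of traffic vectors in which every node sends and receives rate at most $1$, and at most $c(m)$ enters and at most $c(m)$ leaves every dyadic square of size $m$. The next lemma follows from \cite{NGS}.

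\begin{lem}[Routing]\label{lem:tree}
With probability $1-o(1)$, $n^{-o(1)}\mathcal T\subset\Lambda$.
\end{lem}

In particular, suppose that traffic stays inside dyadic squares of size $N$, and that each representative sends and receives at most $c(N)/N$. Such traffic lies in $\mathcal T$, and we call it a \emph{shuffle}.

\begin{lem}[Single cuts]\label{lem:single}
If $\lambda\in\Lambda$, every node sends and receives rate $\lesssim1$. The rate leaving a dyadic square of size $m$ is $\lesssim c(m)$, and the rate entering it is $\lesssim\min\{m,\,c(m)+g(n)\}$.
\end{lem}

Both lemmas are proved in Appendix \ref{app:base}. They agree on outgoing traffic. For incoming traffic with $\alpha<4$ they are polynomially far apart, and neither is tight in general.

\section{Scaling of the Capacity Region}\label{sec:main}

Each constraint of the region bounds the total rate of a geometrically regular part of the traffic.

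\begin{defn}[Class]\label{def:class}
A \emph{class} $\cE$ is a nonempty set of messages, each with a nonempty set $C_w$ of cells, such that:
\begin{enumerate}
\item Every cell of $C_w$ contains a destination of $w$.
\item There are powers of four $e_0,\dots,e_{J-1}\ge1$, common to all $w$, such that each level-$(j+1)$ square meeting $C_w$ contains exactly $e_j$ level-$j$ squares meeting $C_w$.
\item There is a common level $\ell_0$ such that, for all $w$ and $z\in C_w$, the least $j\ge1$ for which $z$ and $u_w$ lie in one level-$j$ square is $\ell_0$.
\end{enumerate}
\end{defn}

A square is \emph{active} if it meets some $C_w$. Let $b_j$ be the largest number of active level-$j$ squares in a level-$(j+1)$ square, rounded up to a power of four. Let $s_j$ be the number of level-$j$ squares that contain a source of $\cE$. Define
\[
k_j=\prod_{i=j}^{J-1}b_i,\quad d_j=\prod_{i=j}^{J-1}e_i,\quad K_j=\frac{k_j}{d_j},\quad x_{i,j}=\frac{N_jk_j}{k_i}.
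\]
There are at most $k_j$ active level-$j$ squares, and each message visits $d_j$ of them. For $i>j$, those inside one level-$i$ square have at most $x_{i,j}$ cells in total. The number $x_{i,j}$ is a power of four in $[N_j,N_i]$.

For a total rate $\rho$, the nominal load of an active level-$j$ square is $\mu_j=\rho/K_j$. The loads satisfy
\begin{equation}\label{eq:id}
\frac{\mu_j}{N_j}\,x_{i,j}=\frac{d_j}{d_i}\,\mu_i\qquad(j<i).
\end{equation}

A \emph{chain for level $j$} is a sequence $j=i_0<i_1<\dots<i_q$ with $q\ge1$. Put $x_a=x_{i_a,i_{a-1}}$ and
\begin{equation}\label{eq:tau}
\tau_0=\frac{\mu_j}{N_j},\qquad \tau_a=\tau_{a-1}\frac{\mu_{i_a}}{g(N_{i_a})}.
\end{equation}
The chain is \emph{admissible} if
\begin{align}
\tau_0&\le1,\tag{C1}\\
\tau_{a-1}x_a&\le g(N_{i_a})\qquad(1\le a\le q),\tag{C2}\\
\tau_qx_q&\le c(x_q).\tag{C3}
\end{align}
Data will move down the chain, with $\tau_a$ symbols cached per representative and unit time at level $i_a$. Condition (C1) is a bandwidth limit and (C2) is a power limit. Condition (C3) says that routing can fill the first caches.

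\begin{defn}[Supportable rate]\label{def:supp}
A rate $\rho$ is \emph{supportable} for $\cE$ if there is a level $\ell\in[\ell_0,J]$ such that:
\begin{itemize}
\item[(S1)] $\rho\le s_jc(N_j)$ for every $j<\ell$;
\item[(S2)] for every $j<\ell_0$, either $\mu_j\le c(N_j)$, or level $j$ has an admissible chain with $i_q\le\ell$.
\end{itemize}
The largest supportable rate is denoted by $\Psi(\cE)$.
\end{defn}

Each inequality above bounds a positive power of $\rho$. Hence all smaller rates are supportable too, and $\Psi(\cE)$ is an explicit max--min of monomials, whose number depends only on $J$. Also $1\le\Psi(\cE)\le s_0\le n$. With $\lambda(\cE)=\sum_{w\in\cE}\lambda_w$, define
\[
\hat\Lambda_J=\{\lambda\ge0:\ \lambda(\cE)\le\Psi(\cE)\text{ for every class }\cE\}.
\]

\begin{thm}[Outer bound]\label{thm:outer}
For every $\alpha>2$ and $J\ge2$, with probability $1-o(1)$,
\[
\Lambda\subset n^{\alpha/(2J)+o(1)}\hat\Lambda_J .
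\]
\end{thm}

\begin{thm}[Inner bound]\label{thm:inner}
For every $\alpha>2$ and $J\ge2$, with probability $1-o(1)$,
\[
n^{-1/J-o(1)}\hat\Lambda_J\subset\Lambda .
\]
\end{thm}

Theorem \ref{thm:outer} is proved in Appendix \ref{app:outer}. Theorem \ref{thm:inner} rests on the scheme of Section \ref{sec:scheme}. Letting $J$ grow slowly enough with $n$ gives the main result.

\begin{cor}[Capacity region]\label{cor:main}
For every $\alpha>2$ there is a sequence $J(n)\to\infty$ such that, with probability $1-o(1)$,
\[
n^{-o(1)}\hat\Lambda_{J(n)}\subset\Lambda\subset n^{o(1)}\hat\Lambda_{J(n)} .
\]
\end{cor}

The two bounds meet for the following reason. If the scheme must store data with redundancy $r$ at some level, then a random fraction $1/r$ of the relays at that level holds about one copy of it. The converse moves such a random fraction to the receiving side of the cut. Their inputs predict the coherent part of the beamformed signal, which then carries no new information. The cost is the information that flows into those relays, and this cost is small exactly when (C3) fails.

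\section{An Order-optimal Two-mode Scheme}\label{sec:scheme}

Fix a class $\cE$, a supportable rate $\rho$, and a level $\ell$ as in Definition \ref{def:supp}. We say that the rates \emph{fit} $\rho$ if two conditions hold for every level-$j$ square, at every level $j$. The messages of $\cE$ with source in the square have total rate at most $\rho/s_j$. Those whose $C_w$ meets the square have total rate at most $\mu_j$.

The class is \emph{stored at level $j$} if each message is split into $N_j$ equal parts and, in each level-$j$ square meeting $C_w$, the $t$-th representative holds part $t$.

\subsection{Spreading and Mode Selection}

\textbf{Step 1 (Spreading):} For each $i\in[\ell_0,\ell]$, the sources route their messages so that the class is stored at level $i$.

\textbf{Step 2 (Descent):} The class is then stored at the levels $j=\ell_0-1,\dots,0$ in turn. If $\mu_j\le c(N_j)$, we use the \emph{multihop mode}, which routes a separate copy from level $j+1$ to each required level-$j$ square. Otherwise we use the \emph{Co-MIMO mode} along an admissible chain, starting from the data stored at level $i_q$.

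\textbf{Step 3 (Delivery):} Each representative multicasts its messages to their destinations in its cell.

\subsection{Coded Relay Caching}

We now describe the Co-MIMO mode. Call level $i_a$ \emph{stage $a$}, and abbreviate
\[
M_a=N_{i_a},\quad \nu_a=\mu_{i_a},\quad f_a=\frac{d_{i_{a-1}}}{d_{i_a}},\quad r_a=\frac{\tau_aM_a}{\nu_a}.
\]
Here $f_a$ is the fan-out of a message and $r_a$ is the required redundancy. We have $r_0=1$, and (\ref{eq:id}) and (\ref{eq:tau}) give
\begin{equation}\label{eq:r}
r_a=\tau_{a-1}M_a^{\alpha/2-1},\qquad \tau_{a-1}x_a=r_{a-1}f_a\nu_a .
\end{equation}
Let $\bar r_a$ be the least power of four that is at least $\max\{r_a,1\}$, and put $Q_a=\bar r_ax_a$.

\begin{lem}\label{lem:chain}
The admissible chain can be chosen so that, for $1\le a\le q$,
\[
\nu_a\le c(M_a),\quad \tau_{a-1}\le1,\quad Q_a\le M_a,\quad \bar r_{a-1}\le4r_{a-1},
\]
and $\bar r_q\nu_q/M_q\le4c(x_q)/x_q$.
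\end{lem}

Declare further squares active until each active level-$(i+1)$ square contains exactly $b_i$ active level-$i$ squares. An active stage-$a$ square then has exactly $x_a/M_{a-1}$ active stage-$(a-1)$ squares, which we call its \emph{children}. Put $\kappa=6J$. All random choices below are known to all nodes.

\textbf{Step 1 (Streams and blocks):} Transmission is organized in frames of a large nominal length $T$, and we ignore rounding. A stored part of rate $\lambda'$ is cut into $\lambda'T$ \emph{streams}. Each stream has its own random code and sends one symbol $\pm1$ per frame. The streams of a part are addressed evenly to the representative indices $1,\dots,M_0$ of stage $0$.

In each frame, an active stage-$q$ square has $\kappa T\nu_q$ \emph{positions}, grouped into \emph{blocks} of size $x_q$. Each stage-$a$ block is transmitted in $\kappa f_a$ \emph{rounds}. A round creates $M_{a-1}$ positions in each child, one per representative. If $a\ge2$, these are grouped into stage-$(a-1)$ blocks of size $x_{a-1}$.

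\textbf{Step 2 (Random placement):} In each frame, every stream takes a uniform position at stage $q$. From a stage-$a$ block, it sends one copy to each of the $f_a$ children that need it. Each copy takes a uniform round of that block, and a uniform position created by this round in the child. For $a=1$ it takes the position of the addressed representative instead.

A copy is dropped, with all its descendants, if it shares its position with another stream or its round with another copy of the same stream. The surviving copies define for each round an $x_a\times x_a$ zero--one matrix $S$, with at most one $1$ in each row and column.

\textbf{Step 3 (Cache contents):} Each stage-$a$ block receives an independent $x_a\times Q_a$ matrix $\Gamma$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. If the block carries the vector $y$, then $Q_a$ distinct representatives, its \emph{antennas}, each cache one entry of
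\begin{equation}\label{eq:z}
z=\Gamma^*y/\sqrt{x_a}+\xi,
\end{equation}
where $\xi$ is noise. At stage $q$, the vector $y$ consists of the stream symbols, with zeros at empty positions.

\textbf{Step 4 (Filling the first caches):} The stage-$q$ blocks of a square are assigned evenly to its representatives, and each block is routed to its assignee. The antennas of the block are the representatives of the dyadic square of size $Q_q$ containing the assignee. Divide this square into $\bar r_q$ dyadic \emph{clusters} of size $x_q$. The assignee multicasts the block to the representative at its own relative location in each cluster. That representative computes the $x_q$ entries of (\ref{eq:z}) for its cluster, quantizes each to $O(\log n)$ bits, and routes them to their antennas.

\subsection{Co-MIMO Transmission}

The stages $a=q,\dots,1$ transmit one after another. For a stage-$a$ block, define
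\begin{equation}\label{eq:yprime}
y'=\frac{\sqrt{x_a}}{Q_a}\Gamma z=\frac{\Gamma\Gamma^*}{Q_a}y+\frac{\sqrt{x_a}}{Q_a}\Gamma\xi .
\end{equation}
In a round with matrix $S$, the new positions are to carry $Sy'$. The next lemma lets the antennas deliver linear functions of $y'$ while only repeating their cached symbols. Its four channel uses form one \emph{slot}.

\begin{lem}[Channel shaping]\label{lem:shape}
In each active stage-$a$ square, take one block and an $x_a\times x_a$ matrix $F$ with $\|F\|\le\log^2n$. Let the matrices $F$ be independent of the stage-$a$ matrices $\Gamma$. Suppose that the antennas send $\sqrt Pz$ in four suitably chosen channel uses. Then, in all squares at once, the $x_a$ representatives of the children obtain the entries of $F\Gamma z$, with independent Gaussian noises of variance $\lesssim M_a^{\alpha/2}/P$. This holds up to an arbitrarily small perturbation, and outside an event of probability $e^{-\Omega(\log^2n)}$.
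\end{lem}

For $a=1$, a round is one slot with $F=S$, and the receivers decode their streams over many frames.

For $a\ge2$, a round has $\bar r_{a-1}$ slots. Divide the representatives of each child into $M_{a-1}/x_{a-1}$ groups of size $x_{a-1}$, which is one group per new block. Let the $\beta$-th new block of the child have matrix $\Gamma_\beta$ and carry the segment $y_\beta$ of $Sy'$. In slot $t$, group $\beta+t$ (cyclically) receives the $t$-th run of $x_{a-1}$ entries of $\Gamma_\beta^*y_\beta/\sqrt{x_{a-1}}$. These groups are distinct because $Q_{a-1}\le M_{a-1}$. Each slot thus delivers $Fy'$, where $F$ is $S$ multiplied on the left by a block permutation matrix with square Gaussian blocks of entry variance $1/x_{a-1}$. After the round, the new blocks are cached as in (\ref{eq:z}).

\subsection{Analysis of Order Optimality}

\begin{thm}[Rate of the scheme]\label{thm:class}
If the rates of a class fit a supportable $\rho$, the scheme delivers each message to all its destinations in the cells $C_w$ at rate $n^{-o(1)}\lambda_w/\Delta$.
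\end{thm}

Appendix \ref{app:scheme} proves this theorem and Lemmas \ref{lem:chain} and \ref{lem:shape}. It remains to reduce general traffic to classes. An \emph{incidence} is a pair $(w,z)$ such that cell $z$ contains a destination of $w$, and its \emph{mass} is $\lambda_w$. A class \emph{covers} $(w,z)$ if $z\in C_w$.

\begin{lem}[Decomposition]\label{lem:dec}
For every $\lambda\ne0$ there are classes $\cE_1,\dots,\cE_p$, with $p\lesssim1$, such that:
\begin{enumerate}
\item After division by a factor $\lesssim1$, the rates of each $\cE_t$ fit $\rho=\lambda(\cE_t)$.
\item The uncovered incidences have total mass at most $\lambda(\cE_1)/n$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:dec}. Now let $\lambda\in\hat\Lambda_J$. Each $\lambda(\cE_t)$ is supportable, so Theorem \ref{thm:class} applies to each class. The uncovered mass is at most $\Psi(\cE_1)/n\le1$, so the remaining traffic lies in $\mathcal T$. Time sharing among these $p+1$ parts proves Theorem \ref{thm:inner}.

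\section{When Does Relay Caching Pay?}\label{sec:role}

We evaluate the region for a hot spot in which each message is wanted in $d$ different places.

\begin{cor}[Hot spot]\label{cor:hot}
Let $2<\alpha<4$ and $0\le j_0\le j_1<J$. Let $A$ be a level-$j_1$ square, and put $m=N_{j_1}$ and $d=m/N_{j_0}$. Consider the messages that have their source outside $A$ and a destination in each of the $d$ level-$j_0$ squares of $A$. Their largest achievable total rate is $n^{\pm O(1/J)}\rho^*$, where
\[
\rho^*=\max\left\{c\Big(\frac md\Big),\ \min\Big\{\frac md,\ \frac{g(n)}d,\ \sqrt{\frac{g(n)c(m)}d}\Big\}\right\}.
\]
\end{cor}

\textbf{Effect of the hot spot size:} For $d=1$ and $m\le\sqrt{g(n)c(m)}$, the capacity is linear in $m$, whereas routing gives only $c(m)$. For larger $m$, the capacity is the geometric mean of $c(m)$ and $g(n)$, until $c(m)$ overtakes $g(n)$.

\textbf{Effect of the fan-out:} In the geometric-mean regime the rate falls only as $1/\sqrt d$. The transmit power is divided among $d$ deliveries, but one filling of the caches serves them all.

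\begin{cor}[Threshold for routing]\label{cor:four}
The inclusion $\Lambda\subset n^{o(1)}\mathcal T$ holds with probability $1-o(1)$ if and only if $\alpha\ge4$.
\end{cor}

Appendix \ref{app:cor} proves both corollaries.

\section{Numerical Examples}\label{sec:num}

Table \ref{tab} lists exponents of $n$ for the hot spot, as $J\to\infty$. The last column applies Lemma \ref{lem:single} to one of the $d$ subsquares. In every row, the capacity lies strictly between the two baseline bounds.

\begin{table}[ht]
\caption{Exponents of the total rate into a hot spot}\label{tab}
\centering
\begin{tabular}{cccccc}
\hline
$\alpha$ & $\log_nm$ & $\log_nd$ & Routing & Capacity & Single cut\\
\hline
2.5 & 0.8 & 0 & 0.600 & 0.675 & 0.750\\
2.5 & 0.8 & 0.1 & 0.525 & 0.625 & 0.700\\
3 & 0.5 & 0 & 0.250 & 0.375 & 0.500\\
3 & 0.5 & 0.1 & 0.200 & 0.325 & 0.400\\
3.5 & 0.3 & 0 & 0.150 & 0.200 & 0.250\\
\hline
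\end{tabular}
\end{table}

A single Co-MIMO hop suffices for a hot spot, but not in general. Let $\alpha=2.2$, and let $J$ be a multiple of $20$. Inside one square of size $n^{0.9}$, let each square of size $n^{0.45}$ contain one fully active square of size $n^{0.4}$, with sizes up to factors $n^{o(1)}$. Take unicast messages with sources spread over the network and $\ell_0=J$.

Routing gives the exponent $0.81$. At the level of size $n^{0.4}$, condition (C3) limits every chain with $q=1$ to the exponent $0.8325$. The chain through the sizes $n^{0.45}$ and $n$ is admissible up to the exponent $2.515/3>0.838$, for every level of size below $n^{0.45}$. The higher levels reach at least $0.855$ with $q=1$. Thus filling caches over the air gives a further polynomial gain.

\section{Discussion}\label{sec:disc}

Although $\hat\Lambda_J$ has exponentially many constraints, few are needed for a given $\lambda$. For fixed $J$, the classes of Lemma \ref{lem:dec} are found in time polynomial in $n$ and the number of nonzero rates. The largest $\theta$ with $\theta\lambda\in\Lambda$ equals $\min_t\Psi(\cE_t)/\lambda(\cE_t)$, up to the factors in Theorems \ref{thm:outer} and \ref{thm:inner}.

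The scheme waits for matching fading states, so it needs fast fading and has very large delay. We make no claim for slow fading, which the balanced result of \cite{NGS} also covers. Nor do we treat messages stored at several nodes in advance, as in \cite{NSW}.

\section{Conclusion}\label{sec:conc}

We have determined the multicast capacity region of extended wireless networks with fast phase fading, within a factor $n^{o(1)}$, for all $\alpha>2$. At each scale it suffices to choose between routing and cache-induced MIMO cooperation. The redundancy that the scheme needs is the reciprocal of the sampling probability that the converse uses, which is why the two bounds agree.

\appendix

\subsection{Proof of Lemmas \ref{lem:tree} and \ref{lem:single}}\label{app:base}

\subsubsection*{Routing}
Theorem 2 of \cite{NGS} concerns the dyadic squares $A$ of area $|A|\ge2^{\sqrt{\log_2n}}$, and a fixed function $\chi(n)=n^{o(1)}$. It states that, with probability $1-o(1)$, every traffic vector with the following properties is achievable after scaling by $n^{-o(1)}$:
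\begin{itemize}
\item at most $c(|A|)$ leaves each such $A$;
\item each node sends plus receives at most $1$;
\item the rate entering each such $A$ is at most $\chi(n)$ times the rate leaving it.
\end{itemize}
Given $\lambda\in\mathcal T$, we add dummy traffic. For each dyadic size $m<N_J$, pair up sibling squares and let them exchange rate $c(m)$ uniformly over their representatives. Now at least $c(m)$ leaves every proper square of size $m$, and at most $O(\log n)c(m)$ enters or leaves it. Node loads are $O(\log n)$. Since $|A|\ge m$, division by $O(\log n)$ gives all three properties. This proves Lemma \ref{lem:tree}.

\subsubsection*{Cut inequality}
Fix a reliable code. Let $\mathcal H$ consist of the whole fading sequence and a uniform time index, and let $X,Y,H$ be the variables at that time. Then $\E|X_u|^2\le1$. Let $\lambda[D]$ be the rate entering $D$. Up to a term that vanishes with the block length, the cut-set bound gives
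\begin{equation}\label{eq:cut}
\lambda[D]\le I(X_{V\setminus D};Y_D|X_D,\mathcal H)\le\sum_{v\in D}\E\log(1+\epsilon_v).
\end{equation}
Here $\epsilon_v$ is the least mean square error, given $\mathcal H$, in estimating $\sum_uH_{vu}X_u$ from $X_D$. The second step uses independence of the noises and the maximum entropy property of the Gaussian law. The same law of $(X,\mathcal H)$ serves all cuts. Since $\E\epsilon_v\le n^{\alpha+2}$, each term in (\ref{eq:cut}) is $\lesssim1$.

\subsubsection*{Energy bounds}
We use the following case of \cite[Theorem 1.5]{Tro}. Suppose a random matrix has dimensions at most $n$, and its law is invariant under independent sign changes of its entries. If its entries have modulus at most $\eta$, and each row and column has at most $y$ nonzero entries, then
\begin{equation}\label{eq:tropp}
\Pr\{\text{its norm exceeds }\eta\sqrt y\log n\}\le2ne^{-(\log^2n)/2}.
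\end{equation}

Measure the length of a link by the $\ell_\infty$ distance between the indices of its two cells. A link is \emph{near} if its length is at most $1$. It has \emph{scale} $R\in\{2,4,8,\dots\}$ if its length lies in $(R/2,R]$, and then $|H_{vu}|\le(R/2)^{-\alpha/2}$.

For a fixed set $\cL$ of scale-$R$ links, let $H_\cL$ be $H$ with all other entries set to zero. Each argument below uses $n^{O(1)}$ fixed link sets. Call $H$ \emph{typical} if the norm bound of (\ref{eq:tropp}) holds for all of them. The probability $\delta$ of an atypical state is $e^{-\Omega(\log^2n)}$. By Jensen's inequality, such states contribute at most $n\delta\log(1+n^{\alpha+2}/\delta)=o(1)$ to (\ref{eq:cut}).

Write $\E'$ for expectation restricted to typical states. If $\cL$ has $t$ transmitters and at most $y$ links at each node, then
\begin{equation}\label{eq:energy}
\E'\|H_\cL X\|^2\lesssim R^{-\alpha}yt,\qquad\text{and always }y\lesssim R^2 .
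\end{equation}
Considering $R\le\sqrt m$ and $R>\sqrt m$ separately also gives
\begin{equation}\label{eq:bd}
R^{2-\alpha}\min\{m,R\sqrt m\}\le c(m).
\end{equation}

Call $v\in D$ a \emph{boundary node} if it has a near link from outside $D$. We bound its term in (\ref{eq:cut}) by $\lesssim1$. For any other node, the near signals are known from $X_D$, and we use $\log(1+\epsilon_v)\le\epsilon_v$. We split its remaining signal into $O(\log n)$ components and estimate each separately. By Cauchy--Schwarz, adding their squared errors loses a factor $O(\log n)$.

\subsubsection*{Single cuts}
A node receives $\lesssim1$ by (\ref{eq:cut}). It sends at most $\log(1+\sum_v|H_{vu}|^2)\lesssim1$, by the cut around it.

Let $A$ be a dyadic square of size $m$. For $D=A$ or $D=V\setminus A$, there are $\lesssim\sqrt m$ boundary nodes. The scale-$R$ links leaving $A$ have $\lesssim\min\{m,R\sqrt m\}$ transmitters. By (\ref{eq:energy}) and (\ref{eq:bd}), they carry energy $\lesssim c(m)$. The same holds for links entering $A$ when $R\le\sqrt m$. When $R>\sqrt m$, the entering links have $\lesssim R^2$ transmitters and carry energy $\lesssim R^{4-\alpha}\lesssim1+g(n)$. The bound $m$ follows by summing over the nodes of $A$. This proves Lemma \ref{lem:single}.

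\subsection{Proof of Theorem \ref{thm:outer}}\label{app:outer}

Fix $\lambda\in\Lambda$, a class $\cE$, and $\rho>\Psi(\cE)\ge1$. It suffices to show that $\lambda(\cE)\lesssim\Delta^{\alpha/2}\rho$.

\subsubsection*{Easy cases}
Let $\ell\le J$ be the largest level for which (S1) holds. Then either $\ell=J$ or $s_\ell c(N_\ell)<\rho$.

If $\ell=0$, the node bound of Lemma \ref{lem:single} gives $\lambda(\cE)\lesssim s_0<\rho$. If $1\le\ell<\ell_0$, every message leaves the level-$\ell$ square of its source, so $\lambda(\cE)\lesssim s_\ell c(N_\ell)<\rho$.

Otherwise $\ell\ge\ell_0$, and (S2) fails at some $j<\ell_0$. If $\mu_j>N_j$, sum the node bound over all active level-$j$ squares. This gives $d_j\lambda(\cE)\lesssim k_jN_j$, so $\lambda(\cE)\lesssim\rho$. We may therefore assume
\[
c(N_j)<\mu_j\le N_j .
\]
In particular, $j\ge1$ and (C1) holds.

\subsubsection*{Redundancies}
Put $\tau^*_j=\mu_j/N_j$, and proceed upwards through $j<i\le\ell$. For $j\le i'<i$, call $(i,i')$ \emph{open} if $\tau^*_{i'}x_{i,i'}\le g(N_i)$. For an open pair, put
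\[
\tau_{i,i'}=\frac{\tau^*_{i'}\mu_i}{g(N_i)},\qquad r_{i,i'}=\frac{\tau_{i,i'}N_i}{\mu_i}=\tau^*_{i'}N_i^{\alpha/2-1}.
\]
Let $\tau^*_i$ be the minimum of $\tau_{i,i'}$ over open pairs, or $\infty$ if there is none. Put $r^*_i=\tau^*_iN_i/\mu_i$, so that $r^*_j=1$.

Every open pair is the last step of a chain satisfying (C1) and (C2). No chain is admissible, so (C3) fails:
\begin{equation}\label{eq:fail}
\tau_{i,i'}>c(x_{i,i'})/x_{i,i'} .
\end{equation}
By (\ref{eq:fail}), openness and (\ref{eq:id}),
\[
r_{i,i'}>\frac{c(N_i)}{\mu_i}\ge\frac{g(N_i)}{\mu_i}\ge\frac{\tau^*_{i'}x_{i,i'}}{\mu_i}=\frac{d_{i'}}{d_i}r^*_{i'} .
\]
By induction, all $r_{i,i'}$ are at least $1$.

\subsubsection*{The random cut}
Mark the level-$J$ square. For $i=J-1,\dots,j$, mark each active level-$i$ square inside a marked level-$(i+1)$ square independently with probability $1/e_i$. An active level-$i$ square is then marked with probability $1/d_i$. So the expected number of marked level-$i$ squares is at most
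\begin{equation}\label{eq:marks}
K_i=\rho/\mu_i .
\end{equation}

For a square $B$, let $B^+$ be the $5\times5$ array of equal squares centered at $B$, clipped to the network. Let $U$ be the union of the level-$\ell$ squares that contain a source of $\cE$. The set $D$ consists of all nodes outside $U$, together with the following \emph{pieces}, chosen with independent coins:
\begin{itemize}
\item each marked level-$j$ square, with probability $1/2$;
\item for each open pair $(i,i')$ and each marked level-$i$ square $B$, each dyadic square of size $x_{i,i'}$ in $B^+$, with probability $p_{i,i'}=1/(50J^2r_{i,i'})$.
\end{itemize}
The marked square that generates a piece is its \emph{owner}. A level-$i$ owner generates at most $J$ families of disjoint candidate pieces. If a family has piece size $m$ and probability $p$, then
\begin{equation}\label{eq:piece}
p\le1/r^*_i,\qquad p\,(N_i/m)\,c(m)\le\mu_i .
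\end{equation}
The second inequality follows from $c(N_j)<\mu_j$ for the first kind of piece, and from (\ref{eq:fail}) for the second.

\subsubsection*{Each message crosses the cut}
Fix $w\in\cE$. The marked squares meeting $C_w$ form a branching process whose offspring counts have mean $1$ and variance at most $1$. Their number at level $j$ thus has mean $1$ and second moment at most $J+1$. It is positive with probability at least $1/(J+1)$.

Condition on marks for which this happens, and fix one such square. It differs from the level-$j$ square of $u_w$, because $1\le j<\ell_0$. With probability at least $1/4$, it is chosen as a piece and the square of $u_w$ is not. Independently, the union bound shows that $u_w$ avoids all pieces of the second kind with probability at least $1/2$. Hence
\begin{equation}\label{eq:cross}
\lambda(\cE)\le8(J+1)\,\E\lambda[D].
\end{equation}

We now bound the average of (\ref{eq:cut}) over $D$, which is independent of the code. For each node in a piece, we design an estimator using that piece. Summing over all pieces can only overcount, and each node lies in $O(1)$ pieces.

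\subsubsection*{Boundary nodes}
Such a node lies next to $U$, which requires $\ell<J$, or in an outermost cell of a piece. The former number $\lesssim s_\ell\sqrt{N_\ell}<\rho$. A piece of size $m$ has $\lesssim\sqrt m\le c(m)$ of the latter. By (\ref{eq:marks}) and (\ref{eq:piece}), their expected number is $\lesssim\rho$.

\subsubsection*{Exit links}
Signals from outside $U$ are known. Call a link from $U$ an \emph{exit link} if it leaves the level-$\ell$ square of its transmitter, and \emph{internal} otherwise. Exit links exist only if $\ell<J$. Those of scale $R$ have $\lesssim s_\ell\min\{N_\ell,R\sqrt{N_\ell}\}$ transmitters. We estimate their signal by zero. By (\ref{eq:energy}) and (\ref{eq:bd}), the total error is $\lesssim s_\ell c(N_\ell)<\rho$.

Only internal links into pieces remain. They have $R\le\sqrt{N_\ell}$.

\subsubsection*{Short internal links}
Fix a level-$i$ owner, one of its families, and a scale $R\le\sqrt{N_i}$. Signals from a node's own piece are known. Let $\cL$ consist of the internal scale-$R$ links that enter a candidate piece from outside that piece. It has $\lesssim(N_i/m)\min\{m,R\sqrt m\}$ transmitters.

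Estimate these signals by zero. Each candidate is chosen with probability $p$, so the expected error is
\[
p\,\E'\|H_\cL X\|^2\lesssim p\,(N_i/m)\,c(m)\le\mu_i .
\]
By (\ref{eq:marks}), the sum over owners is $\lesssim\rho$.

\subsubsection*{Long internal links}
The remaining links enter a piece with an owner of level $i'$, and have
\[
\sqrt{N_{i-1}}<R\le\sqrt{N_i}\quad\text{for some }i'<i\le\ell .
\]
They are longer than the piece, so they start outside it. Fix $i'$, $i$, $R$ and an active level-$i$ square $B$, and write $x=x_{i,i'}$. We consider the owners inside $B$. They can be marked only if $B$ is, so we condition on $B$ being marked.

Let $\Sigma$ be the union of the sets $(B')^+$ over the active level-$i'$ squares $B'\subset B$. It has at most $25x$ cells. Let $\cL$ be the set of internal scale-$R$ links into $\Sigma$. They all start in $B^+$, since $2\sqrt{N_{i'}}+R\le2\sqrt{N_i}$.

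Each $B'$ is marked with conditional probability $d_i/d_{i'}$. By (\ref{eq:piece}) and (\ref{eq:id}), the expected number of its family's pieces containing a given node of $\Sigma$, summed over all $B'$ and families, is at most a constant times
\begin{equation}\label{eq:weight}
\frac{d_i}{d_{i'}r^*_{i'}}=\frac{\mu_i}{\tau^*_{i'}x}.
\end{equation}
These pieces are independent of the coins of $B$. We claim that the signal $H_\cL X$ can be estimated from the pieces owned by $B$ with total error $\lesssim\Delta^{\alpha/2}\tau^*_{i'}x$.

If $(i,i')$ is not open, estimate it by zero. Since $R^2>N_i/\Delta$, (\ref{eq:energy}) bounds the error by
\[
R^{2-\alpha}N_i\le\Delta^{\alpha/2}g(N_i)<\Delta^{\alpha/2}\tau^*_{i'}x ,
\]
up to a factor $\lesssim1$.

If $(i,i')$ is open, put $p=p_{i,i'}$. The candidates $A$ of size $x$ tile $B^+$. Let $\cL_A$ be the links of $\cL$ that start in $A$, and let $\zeta_A$ indicate that $A$ is chosen. The estimate
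\[
\frac1p\sum_A\zeta_AH_{\cL_A}X
\]
is computable from $X_D$ and $\mathcal H$. The variables $1-\zeta_A/p$ are independent, with mean zero and variance at most $1/p$. Each $\cL_A$ has $\lesssim x$ links at any node. By (\ref{eq:energy}), the error is at most
\begin{align*}
\frac1p\sum_A\E'\|H_{\cL_A}X\|^2&\lesssim r_{i,i'}R^{-\alpha}xN_i\\
&\le\Delta^{\alpha/2}r_{i,i'}N_i^{1-\alpha/2}x=\Delta^{\alpha/2}\tau^*_{i'}x .
\end{align*}
This proves the claim.

Multiplying by (\ref{eq:weight}), each marked $B$ contributes $\lesssim\Delta^{\alpha/2}\mu_i$. By (\ref{eq:marks}), the sum over $B$ is $\lesssim\Delta^{\alpha/2}\rho$. There are $O(\log n)$ choices of $(i',i,R)$. Together with the earlier terms, this gives $\E\lambda[D]\lesssim\Delta^{\alpha/2}\rho$, and (\ref{eq:cross}) completes the proof.

\subsection{Proof of Lemmas \ref{lem:chain}, \ref{lem:shape} and Theorem \ref{thm:class}}\label{app:scheme}

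\subsubsection*{Proof of Lemma \ref{lem:chain}}
If $r_{a-1}\ge1$, then (C2) and (\ref{eq:r}) give $\nu_a\le g(M_a)\le c(M_a)$, and hence $\tau_a\le\tau_{a-1}$. If $a$ is the first index with $r_a<1$, then
\[
\tau_a<\nu_a/M_a\le c(M_a)/M_a\le c(x_a)/x_a .
\]
So the chain truncated at $a$ is admissible, and we may assume $r_a\ge1$ for all $a<q$. This gives the first, second and fourth inequalities.

By (\ref{eq:r}), condition (C2) says $r_a\le M_a/x_a$. The right side is a power of four and is at least $1$, so $Q_a\le M_a$. The last inequality follows from (C3) if $r_q\ge1$, and from $\nu_q\le c(M_q)$ otherwise.

\subsubsection*{Proof of Lemma \ref{lem:shape}}
Write $F/\log^2n=(O_++O_-)/2$ with unitary $O_\pm$. To do so, replace each singular value $\cos\phi$ by $e^{\pm\mathrm i\phi}$ in the singular value decomposition. Since $O_\pm$ is independent of $\Gamma$, each of the matrices $O_\pm\Gamma$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries.

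Let $\eta$ be the least link amplitude inside any stage-$a$ square, so that $\eta^2\gtrsim M_a^{-\alpha/2}$. For each sign, define a matrix $G$ on all links of the network. From the antennas to the receivers of the same square, $G$ equals $\eta O_\pm\Gamma/\log n$, except that entries of modulus above $\eta$ are set to zero. On all other links, $G$ is zero. Some entry is truncated with probability $e^{-\Omega(\log^2n)}$. A node that is both antenna and receiver adds its own term locally.

The law of $G$ is invariant under independent phase rotations of its entries, and $|G_{vu}|\le|H_{vu}|$. So we may write
\[
G_{vu}=|H_{vu}|\cos\psi_{vu}\,e^{\mathrm i\theta_{vu}},
\]
with i.i.d.\ uniform phases $\theta$ independent of $\psi$. Then $G=(H^++H^-)/2$, where $H^\pm_{vu}=|H_{vu}|e^{\mathrm i(\theta_{vu}\pm\psi_{vu})}$. Both $H^+$ and $H^-$ have exactly the fading law. Adding the outputs under the four resulting states, and rescaling, gives $F\Gamma z$ with the stated noise.

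To obtain the required states, run many independent frames together, one stage at a time. Cut the range of each phase into equal bins, and serve each required state in a channel use whose phases fall in the same bins. The required and the actual bin patterns are both uniform. By the law of large numbers, all requests are served within $1+o(1)$ times as many channel uses, with probability tending to one. This needs only the current state. Given their bins, the actual states are independent, and fine bins make the perturbation arbitrarily small.

\subsubsection*{Routing steps}
Correlated data can be routed as independent messages after adding common random dithers. It therefore suffices to check that each routing step, divided by $\Delta$ and a factor $\lesssim1$, lies in $\mathcal T$.

Consider spreading to level $i\le\ell$, and a dyadic square of size $m$ with $N_j\le m<N_{j+1}\le N_i$. By (S1), the rate leaving it is at most $\Delta\rho/s_j\le\Delta c(m)$. The rate entering it is at most $(m/N_i)\Delta c(N_{i-1})\le\Delta c(m)$. Nothing crosses the boundary of a square of size $N_i$ or more, and node loads are at most $\Delta$.

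In the multihop mode, each representative sends and receives at most $\mu_j/N_j\le\Delta c(N_{j+1})/N_{j+1}$. This is $\Delta$ times a shuffle. Final delivery has load at most $\mu_0$ per cell, and (S2) gives $\mu_0\le1$.

It remains to check the filling of the first caches. Collecting the blocks is $O(1)$ times a shuffle, since $\nu_q\le c(M_q)$. Put $\vartheta=\bar r_q\nu_q/M_q\le4c(x_q)/x_q$. The blocks assigned within one square of size $Q_q$ have total rate $O(x_q\vartheta)$. Their multicasts load a subsquare of size $m\ge x_q$ with at most this rate, which is $O(c(m))$. A subsquare of size $m<x_q$ meets only a fraction $m/x_q$ of them, so its load is $O(m\vartheta)=O(c(m))$. Distributing the quantized entries loads each representative with $O(\vartheta\log n)$, which is $O(\log n)$ times a shuffle within clusters.

\subsubsection*{Dropped copies}
By (\ref{eq:id}), an active stage-$a$ square has $\kappa^{q-a+1}T\nu_a$ positions per frame. At most $T\nu_a$ streams need this square. Before any dropping, their positions in it are independent and uniform. At stage $0$, the same holds among the positions and streams of each representative.

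So a copy shares its position with probability at most $1/\kappa$. It shares its round with another copy of its stream with probability at most $f_a/(\kappa f_a)$. A stream therefore reaches a given required stage-$0$ square with probability at least $1-(2q+1)/\kappa\ge1/2$.

\subsubsection*{Time and noise}
Per unit of nominal time, a stage-$a$ square has $O(\nu_a/x_a)$ blocks, each using $O(f_a\bar r_{a-1})$ slots. By (\ref{eq:r}) and Lemma \ref{lem:chain}, this amounts to $O(\tau_{a-1})=O(1)$ slots. Including the routing, a frame costs $n^{o(1)}T$ channel uses.

Call a block \emph{good} if the following hold for it and for all its ancestors: the entries of $\Gamma$ have modulus at most $\log n$, $\|\Gamma\|\le\sqrt{Q_a}\log^2n$, and the slots that fill its cache have $\|F\|\le\log^2n$ and no truncation. If $\|F\|$ is too large, we use $F=0$. Only $n^{O(1)}$ matrices are involved, so by (\ref{eq:tropp}) a block is good with probability $1-e^{-\Omega(\log^2n)}$. Antennas stay silent for all other blocks.

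We show by descending induction on $a$ that each good block satisfies
\begin{equation}\label{eq:ind}
\|\E\,yy^*\|\lesssim1,\qquad\|\E\,\xi\xi^*\|\lesssim1,
\end{equation}
where the expectations are over symbols and noise. At stage $q$, the symbols are independent. The quantization error can be made smaller than any fixed power of $1/n$, so it is negligible throughout.

Assume (\ref{eq:ind}) at stage $a$. Then $\E|z_u|^2\lesssim1$ at each antenna. Each representative caches $O(\bar r_a\nu_a/M_a)$ symbols per unit time, and sends each in $O(f_a\bar r_{a-1})$ slots. The power constraint therefore allows
\[
P\gtrsim\frac{M_a}{\bar r_a\nu_af_a\bar r_{a-1}} .
\]
The receivers multiply $F\Gamma z$ by $\sqrt{x_a}/Q_a$ to get $Fy'$. By Lemma \ref{lem:shape} and (\ref{eq:r}), their new noises are independent, with variance
\[
\lesssim\frac{x_aM_a^{\alpha/2}}{PQ_a^2}
\lesssim\frac{M_a^{\alpha/2-1}\bar r_{a-1}f_a\nu_a}{\bar r_ax_a}
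\le\frac{4r_a}{\bar r_a}\le4 .
\]
Both matrices in (\ref{eq:yprime}) have norm $\lesssim1$, and $\|S\|\le1$. This proves (\ref{eq:ind}) at stage $a-1$. It also shows that each final sample has second moment $\lesssim1$.

\subsubsection*{Decoding}
Fix a stream and an addressed representative. Let $s=\pm1$ be the symbol in some frame, and let $o$ be the real part of the final sample. Put $o=0$ if the copy is dropped or one of the exceptional events above affects it.

Given a placement in which the copy survives, (\ref{eq:yprime}) expresses the coefficient of $s$ as an entry of a product of selection matrices and independent matrices $\Gamma\Gamma^*/Q_a$. The latter have mean $I$, so this coefficient has mean $1$. Its second moment is $n^{O(1)}$. By Cauchy--Schwarz, removing the exceptional events changes the mean by $o(1)$. The other symbols and the noises are independent of $s$. Hence $\E[so]\ge1/4$ and $\E o^2\lesssim1$.

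By Pinsker's inequality and Cauchy--Schwarz,
\[
I(s;o)\ge\tfrac12\E\big[\E[s|o]^2\big]\ge\frac{(\E[so])^2}{2\E o^2}\gtrsim1 .
\]
With independent random codebooks, each stream sees a channel that is memoryless across frames. One random code therefore carries $\gtrsim1$ bits per frame to all its receivers. The shared randomness can then be fixed by the usual selection argument, after a constant reduction of power.

Thus the Co-MIMO mode loses only a factor $n^{o(1)}$. Time sharing among the $O(J)$ steps of the scheme proves Theorem \ref{thm:class}.

\subsection{Proof of Lemma \ref{lem:dec}}\label{app:dec}

We extract classes greedily by dyadic pigeonholing. Let $\omega$ be the mass of the incidences not yet covered. For a square $A$, let $\sigma(A)$ be the mass of those with $z\subset A$, and let $\sigma'(A)$ be the mass of those with $u_w\in A$. For this step, ignore incidences whose cell has $\sigma<\omega/n^2$ or whose source cell has $\sigma'<\omega/n^2$. Their mass is at most $2\omega/n$.

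Label each other incidence by its level $\ell_0$ and by numbers $\sigma_j,\sigma'_j$ for $0\le j\le J$. These are the values of $\sigma$ and $\sigma'$ on the level-$j$ squares containing $z$ and $u_w$, rounded down to powers of two. There are $\lesssim1$ labels, and we keep the heaviest.

Next, prune the remaining cells of each message, for $j=0,\dots,J-1$ in turn. In each level-$(j+1)$ square, round the number of surviving level-$j$ squares down to a power of four by deleting some. Then keep only the level-$(j+1)$ squares with the value that retains the most cells. Each step keeps a fraction $\Omega(1/\log n)$ of the cells. Finally, keep the messages whose vector $(e_j)$ retains the most mass. The result is a class $\cE$, and $\rho=\lambda(\cE)$ satisfies
\[
\rho d_0\gtrsim\omega .
\]

The labels give $b_j\le8\sigma_{j+1}/\sigma_j$, so $k_j\le8^J\omega/\sigma_j$. They also give $s_j\le\omega/\sigma'_j$. A message meeting a level-$j$ square has exactly $d_0/d_j$ cells in it. The rate meeting that square is therefore at most
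\[
2\sigma_jd_j/d_0\lesssim\rho d_j/k_j=\mu_j .
\]
Likewise, the rate originating in a level-$j$ square is at most $2\sigma'_j/d_0\lesssim\rho/s_j$. This proves the first property.

Each extraction covers a fraction $\gtrsim1$ of the remaining mass. After $\lesssim1$ extractions, the mass is below $n^{-3}$ times its initial value. That value is $\lesssim n\lambda(\cE_1)$, which proves the second property.

\subsection{Proof of Corollaries \ref{cor:hot} and \ref{cor:four}}\label{app:cor}

\subsubsection*{Hot spot, upper bound}
For each message, choose one destination cell in each of the $d$ subsquares. Grouping by $\ell_0>j_1$ gives at most $J$ classes, each with $K_i=1$ for all $i\ge j_0$. Let $\rho>c(m/d)$ be supportable. Then level $j_0$ has an admissible chain, with $\tau_0=\rho d/m$.

If $i_1\le j_1$, then $x_1=N_{i_1}$, and (C2) gives $\rho\le g(m/d)\le c(m/d)$, a contradiction. So $i_1>j_1$ and $x_1=m$. Conditions (C1) and (C2) give $\rho\le m/d$ and $\rho\le g(n)/d$.

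If $q=1$, (C3) gives $\rho^2d\le g(n)c(m)$. If $q\ge2$, then $x_2=N_{i_1}$, and (C2) with $a=2$ gives
\[
\rho^2d\le g(n)\,m\,N_{i_1}^{1-\alpha/2}\le g(n)c(m).
\]
Hence $\Psi\le\rho^*$, and Theorem \ref{thm:outer} applies.

\subsubsection*{Hot spot, lower bound}
As sources, take all representatives outside the level-$(J-1)$ square containing $A$. For each source and each relative cell location, take one message addressed to that location in all $d$ subsquares. With equal rates, this class fits its total rate $\rho$. It has $\ell_0=J$ and $s_jc(N_j)\ge\frac34c(N_J)$ for $j<J$, so (S1) holds for some $\rho\gtrsim\rho^*$.

For all $j$, we have $K_jN_j\ge m/d$ and $K_jc(N_j)\ge c(m/d)$. Thus the first term of $\rho^*$ satisfies (S2) in the multihop mode. For the second term, use the chains $(j,J)$. If $j\le j_1$, then $x_1=m$ and $\tau_0\le\rho d/m$. If $j>j_1$, then $x_1=N_j$ and $\tau_0=\rho/N_j$. In both cases, (C1)--(C3) follow from
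\[
\rho\le m/d,\quad\rho\le g(N_J)/d,\quad\rho^2\le g(N_J)c(m)/d .
\]
Since $g(N_J)\gtrsim g(n)$, Theorem \ref{thm:class} completes the proof.

\subsubsection*{Threshold}
If $\alpha\ge4$, then $g(n)\le1$, and Lemma \ref{lem:single} gives $\Lambda\subset n^{o(1)}\mathcal T$. If $\alpha<4$, take $d=1$ and let $m$ be the largest $N_j$ with $m\le\sqrt{g(n)}$. Then $\rho^*=m$, while $\mathcal T$ allows only $c(m)$. For large $J$, the ratio $m/c(m)$ is a fixed positive power of $n$ that exceeds the factor $n^{O(1/J)}$ in Corollary \ref{cor:hot}.

\begin{thebibliography}{99}
\bibitem{LL} A. Liu and V. Lau, ``How much cache is needed to achieve linear capacity scaling in backhaul-limited dense wireless networks?'' arXiv:1605.02552, 2016.
\bibitem{GK} P. Gupta and P. R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{OLT} A. \"Ozg\"ur, O. L\'ev\^eque, and D. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
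\bibitem{NGS} U. Niesen, P. Gupta, and D. Shah, ``The balanced unicast and multicast capacity regions of large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010; arXiv:0809.1344.
\bibitem{Nie} U. Niesen, ``Interference alignment in dense wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{KV} S. Kannan and P. Viswanath, ``Capacity of multiple unicast in wireless networks: A polymatroidal approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{NSW} U. Niesen, D. Shah, and G. W. Wornell, ``Caching in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{ND} U. Niesen and S. N. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Sch} B. Schein, ``Distributed coordination in network information theory,'' Ph.D. dissertation, MIT, 2001.
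\bibitem{BRS} B. Barak, P. Raghavendra, and D. Steurer, ``Rounding semidefinite programming hierarchies via global correlation,'' in \emph{Proc. IEEE FOCS}, 2011.
\bibitem{SSPS} O. Simeone, O. Somekh, H. V. Poor, and S. Shamai, ``Downlink multicell processing with limited-backhaul capacity,'' \emph{EURASIP J. Adv. Signal Process.}, 2009.
\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{JCJ} S.-W. Jeon, S.-Y. Chung, and S. A. Jafar, ``Degrees of freedom region of a class of multisource Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Tro} J. A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol. 12, 2012.
\end{thebibliography}

\end{document}
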